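\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Self-affine measures with consecutive collinear digits]
{Spectrality of self-affine measures with consecutive collinear digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{M,\D}$ be the self-affine measure given by an expanding real matrix
$M$ and the digits $\D=\{0,1,\dots,q-1\}v$. We prove that $\mu_{M,\D}$ is
spectral if and only if the minimal polynomial of $v$ with respect to $M$ has a
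monic integer divisor whose constant term is a multiple of $q$. In particular,
the sufficient condition of Liu and Luo for integer matrices is always
necessary. For integer matrices we also determine exactly when $\mu_{M,\D}$ has
infinitely many orthogonal exponentials. The answer depends on the $\ell$-adic
absolute values of the eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is
\emph{spectral} if $L^2(\mu)$ has an orthonormal basis
$\{e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda\}$, and $\Lambda$ is then
a \emph{spectrum}. The subject began with Fuglede's conjecture \cite{F} that the
spectral domains are the translational tiles, which Tao \cite{T} refuted in high
dimensions. Jorgensen and Pedersen \cite{JP} discovered that singular measures
can be spectral as well.

Let $M\in M_n(\R)$ be expanding, that is, with all eigenvalues outside the closed
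unit disc, and let $\D\subset\R^n$ be finite. The \emph{self-affine measure}
$\mu_{M,\D}$ is the unique probability measure satisfying
$\mu(\cdot)=|\D|^{-1}\sum_{a\in\D}\mu(M(\cdot)-a)$ \cite{H}. Throughout this
paper
\[
\D=\{0,1,\dots,q-1\}v,\qquad q\ge2,\quad v\in\R^n\setminus\{0\}.
\]

On the line these measures are well understood. Hu and Lau \cite{HL} found the
Bernoulli convolutions with infinitely many orthogonal exponentials, and Dai
\cite{D} found the spectral ones. After the work of Dai, He and Lai \cite{DHLai},
Dai, He and Lau \cite{DHLau} proved that a real number $M>1$ gives a spectral
measure exactly when $M\in q\Z$. Lu \cite{Lu} has recently shown that spectrality
forces $M$ to be an integer for every integer digit set.

In higher dimensions, Li and Wen \cite{LW} treated planar measures with two
digits, and Liu and Luo \cite{LL} took up the general integer case. Let $f$ be the
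\emph{minimal polynomial of $v$} with respect to $M$, the monic real polynomial of
least degree with $f(M)v=0$. It is the characteristic polynomial of the
restriction $M_1$ of $M$ to the span of $v,Mv,\dots,M^{n-1}v$. For
$M\in M_n(\Z)$ and $v\in\Z^n$, \cite[Theorem 1.1]{LL} states that
\begin{itemize}
\item[(A)] if $\gcd(q,\det M_1)>1$, then $\mu_{M,\D}$ has infinitely many
orthogonal exponentials;
\item[(B)] if $q\mid\det M_1$, then $\mu_{M,\D}$ is spectral.
\end{itemize}
Statement (B) rests on the theorem of Dutkay, Haussermann and Lai \cite{DHL} on
Hadamard triples. Both converses were proved in \cite{LL} when $f(x)=x^r+c$.

The closest recent work is that of Wang and Tang \cite{WT} on a conjecture of Li
\cite{Li}. They show that an integral self-affine measure is not spectral if its
Fourier transform has no integer zero. For our digits this covers the case
$\gcd(q,\det M_1)=1$, so it gives the converse of (B) for prime $q$. They also
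disprove the converse of (A), by the example
$M=\left[\begin{smallmatrix}3&1\\0&3\end{smallmatrix}\right]$, $v=(0,1)^t$,
$q=2$. A different obstruction to spectrality, based on counting Fourier zeros,
is due to Liu and Zhou \cite{LZ}. These results do not settle the range
$1<\gcd(q,\det M_1)<q$, the case of real matrices, or the right form of (A).

Our main theorem decides spectrality for all $M$, $v$ and $q$.

\begin{thm}\label{thmA}
Let $M\in M_n(\R)$ be expanding, let $\D=\{0,1,\dots,q-1\}v$ with $q\ge2$ and
$v\in\R^n\setminus\{0\}$, and let $f$ be the minimal polynomial of $v$ with
respect to $M$. Then $\mu_{M,\D}$ is spectral if and only if $f$ is divisible by a
monic polynomial $g\in\Z[x]$ with $q\mid g(0)$.
\end{thm}

For $n=1$ this is the theorem of Dai, He and Lau. For integer matrices we have
$f\in\Z[x]$ and $f(0)=\pm\det M_1$, so we obtain the converse of (B).

\begin{cor}
If $M\in M_n(\Z)$ is expanding and $v\in\Z^n\setminus\{0\}$, then $\mu_{M,\D}$ is
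spectral if and only if $q\mid\det M_1$.
\end{cor}

To complete (A) we need two definitions. A polynomial with nonzero constant term
is \emph{nondegenerate} if no quotient of two distinct roots is a root of unity. A
nonconstant monic $g\in\Z[x]$ is \emph{balanced} if, for every prime
$\ell\mid g(0)$, the least $\ell$-adic absolute value of a root of $g$ is attained
by at least two roots, counted with multiplicity. This can be read off from the
Newton polygons of $g$.

\begin{thm}\label{thmB}
Let $M\in M_n(\Z)$ be expanding and $v\in\Z^n\setminus\{0\}$. Choose $d\ge1$ such
that the minimal polynomial $F$ of $v$ with respect to $M^d$ is nondegenerate. Then
$\mu_{M,\D}$ has infinitely many orthogonal exponentials if and only if
$\gcd(q,\det M_1)>1$ or $F$ has a balanced divisor.
\end{thm}

Such a $d$ always exists. The example of Wang and Tang has the balanced polynomial
$F=(x-3)^2$. In the plane the criterion takes a simple form.

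\begin{cor}\label{corB}
Let $M\in M_2(\Z)$ be expanding, let $v\in\Z^2\setminus\{0\}$ not be an
eigenvector, and let $\gcd(q,\det M)=1$. Then $\mu_{M,\D}$ has infinitely many
orthogonal exponentials if and only if
$(\operatorname{tr}M)^2/\det M\in\Z\setminus\{0,1,2,3\}$.
\end{cor}

We do not treat infinite orthogonal sets for non-integer matrices.

The proofs identify a frequency $\xi$ with the linear recurrence sequence
$\langle M^{-j}v,\xi\rangle$. Orthogonality then becomes Keller's condition from
the theory of cube tilings, and Lemmas \ref{replace} and \ref{complete} are
analogues of facts about partitions into boxes; see \cite{KP}. To exclude
eigenvalues that are not algebraic integers we follow the plan of \cite{D,DHLau}:
an argument of Erd\H os--Kahane type gives a small gain at each scale, and the
gains are summed. On the line this plan uses the tree structure of spectra, which
is not available here. We replace it by Proposition \ref{bessel}, whose proof is in
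the style of Lov\'asz's theta bound \cite{Lo}. Theorem \ref{thmB} uses Skolem's
$\ell$-adic interpolation and the theory of $S$-unit equations.

Section 2 contains the lemmas on orthogonal families and on recurrences. The
theorems are proved in Section 3.

\section{Preliminaries}

Write $e(x)=e^{2\pi ix}$, $\mu=\mu_{M,\D}$ and $r=\deg f$, and let $\|x\|$ be the
distance from $x$ to $\Z$. The letters $c,C$ denote positive constants that may
change from line to line. On sequences $t=(t_j)_{j\in\Z}$ let $(Rt)_j=t_{j-1}$.
For a polynomial $g$ with $g(0)\ne0$ and a ring $\mathbb K$, let $V_g(\mathbb K)$
consist of the $\mathbb K$-valued sequences with $g(R)t=0$, and put $V_g=V_g(\R)$.
The map $\xi\mapsto(\langle M^{-j}v,\xi\rangle)_j$ sends $\R^n$ onto $V_f$, and
every element of $V_f$ decays exponentially as $j\to+\infty$.

Give $\Omega=\{0,\dots,q-1\}^{\N}$ the uniform product measure. Since $\mu$ is the
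distribution of $\sum_{j\ge1}\omega_jM^{-j}v$, the space $L^2(\mu)$ embeds
isometrically in $L^2(\Omega)$. The exponentials become the functions
$e_t(\omega)=e(\sum_{j\ge1}t_j\omega_j)$ with $t\in V_f$. We use the notation
$e_t$ for any $t$ with $\sum_{j\ge1}|t_j|<\infty$. Then
\[
|\langle e_t,e_{t'}\rangle|^2=\prod_{j\ge1}w(t_j-t'_j),\qquad
w(x)=\Big|\frac1q\sum_{k=0}^{q-1}e(kx)\Big|^2 .
\]
With $s(x)=\sin^2\pi x$ we have
\begin{equation}\label{ws}
w(x)s(x)=q^{-2}\sin^2\pi qx,\qquad 1-w(x)\le2q^2s(x).
\end{equation}

Two sequences $t,t'$ \emph{meet} at $j$ if $t_j-t'_j\in\frac1q\Z$. They are
\emph{separated} at $j$ if $t_j-t'_j\in\frac1q\Z\setminus\Z$. A family is
\emph{orthogonal} if any two of its members are separated at some $j\ge1$. This
says exactly that the functions $e_t$ are orthogonal. A \emph{weight} is a function
$u:\R/\Z\to[0,1]$ with $\sum_{k=0}^{q-1}u(x+k/q)=1$ for all $x$. Every translate of
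$w$ is a weight.

The following form of Bessel's inequality allows the weights to depend on the
frequency, at a polynomial cost.

\begin{prop}\label{bessel}
Let $\Lambda$ be an orthogonal family, let $K\in\N$, and let $I_1,\dots,I_d$
$(d\ge0)$ be disjoint finite subsets of $\N$ with union $I$. Suppose that each
$\lambda\in\Lambda$ carries labels $y_1(\lambda),\dots,y_d(\lambda)$, and that
$\lambda,\lambda'$ meet at no more than $K$ indices of $I_\rho$ whenever
$y_\rho(\lambda)\ne y_\rho(\lambda')$. Let $u_{j,\lambda}$ be weights such that

(a) for $j\notin I$, $u_{j,\lambda}$ depends only on $j$;

(b) for $j\in I_\rho$, $u_{j,\lambda}$ depends only on $j$ and $y_\rho(\lambda)$,
and $u_{j,\lambda}\le2w$.

\noindent Put $\sigma(\lambda)=\sum_{j\in I}s(\lambda_j)$. Then
\[
\sum_{\lambda\in\Lambda}\big(1+8q^2\sigma(\lambda)\big)^{-dK}
\prod_{j\ge1}u_{j,\lambda}(\lambda_j)\le1 .
\]
\end{prop}

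\begin{proof}
We may assume that $\Lambda$ is finite and that all $u_{j,\lambda}(\lambda_j)$ are
positive. Choose $m$ such that $I\subset[1,m]$ and any two members are separated
in $[1,m]$. Products of kernels are taken entrywise, $\mathbf 1$ is the all-ones
kernel, and $\preceq$ is the positive semidefinite order. By Schur's theorem,
inequalities between positive semidefinite kernels can be multiplied.

For a weight $u$ and points $x,x'\in\R/\Z$ at which $u>0$, put
\[
\kappa_u(x,x')=\frac{1_{\{x=x'\}}}{u(x)}-1_{\{x-x'\in\frac1q\Z\}},\qquad
D_u(x,x')=2\cdot1_{\{x=x'\}}\frac{1-u(x)}{u(x)} .
\]
On a coset of $\frac1q\Z$, the matrix $u(x)u(x')\kappa_u(x,x')$ is the Laplacian
of the graph with edge weights $u(x)u(x')$. A Laplacian lies between $0$ and twice
its diagonal, so $0\preceq\kappa_u\preceq D_u$. Let $\kappa_u^j$ and $D_u^j$ be the
kernels on $\Lambda$ obtained by evaluating at $(\lambda_j,\lambda'_j)$. Both
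$\mathbf 1+\kappa^j_u$ and $D^j_u$ vanish on pairs separated at $j$, and
$\kappa_u^j$ vanishes on pairs that do not meet at $j$.

Fix $\rho$. With $S$ running over the subsets of $I_\rho$ of size at most $K$, put
\[
L=\sum_S\prod_{j\in S}\kappa_w^j,\qquad
L'=\sum_S\prod_{j\in S}D_w^j\prod_{j\in I_\rho\setminus S}
(\mathbf 1+\kappa^j_{u_{j,\lambda}}).
\]
Here $L'$ is defined on pairs with the same label $y_\rho$. Let $k_\rho$ equal $L'$
on these pairs and $L$ on all others. On each label class $L'\succeq L$, so
$k_\rho\succeq L\succeq\mathbf 1$.

Suppose that $\lambda,\lambda'$ are separated at some index of $I_\rho$. If their
labels agree, every term of $L'$ vanishes. If not, they meet at no more than $K$
indices of $I_\rho$, so $L=\prod_{j\in I_\rho}(1+\kappa_w^j)=0$ at this pair. In
both cases $k_\rho(\lambda,\lambda')=0$. Moreover (b) and \eqref{ws} give
\[
k_\rho(\lambda,\lambda)\le\big(1+8q^2\sigma(\lambda)\big)^K
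\prod_{j\in I_\rho}u_{j,\lambda}(\lambda_j)^{-1}.
\]

Hence $k=\prod_\rho k_\rho\prod_{j\le m,\,j\notin I}(\mathbf 1+\kappa^j_{u_j})$ is
a diagonal kernel with $k\succeq\mathbf 1$. Testing this on the vector
$(1/k(\lambda,\lambda))_\lambda$ gives $\sum_\lambda1/k(\lambda,\lambda)\le1$. The
factors with $j>m$ are at most $1$, so the result follows.
\end{proof}

\begin{lem}\label{replace}
Let $\Lambda$ be an orthogonal family and let $u_j$ be weights with
$\sum_{\lambda}\prod_{j\ge1}u_j(\lambda_j)=1$. Let $J\subset\N$ be finite, and
suppose that $u_j>0$ on $\lambda_j+\frac1q\Z$ for all $j\in J$ and
$\lambda\in\Lambda$. Then the equality persists when the $u_j$, $j\in J$, are
replaced by arbitrary weights.
\end{lem}

\begin{proof}
It suffices to replace one $u_j$ at a time. The sum equals
$\sum_{x\in\R/\Z}a(x)u_j(x)$, where
$a(x)=\sum_{\lambda_j\equiv x}\prod_{i\ne j}u_i(\lambda_i)$. Suppose $a$ is not
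constant on some coset of $\frac1q\Z$. Moving a little of $u_j$ within that coset
makes the sum larger than $1$, contrary to Proposition \ref{bessel} with $d=0$. So
$a$ is constant on cosets, and the sum does not depend on $u_j$.
\end{proof}

Let $S$ be finite and nonempty, and let $(\zeta_j)_{j\in S}$ be uniformly
distributed on the group $\{|\zeta_j|=1,\ \prod_j\zeta_j=1\}$. Expanding the
product shows that, for complex numbers $z_j$,
\begin{equation}\label{avg}
\mathbb E\prod_{j\in S}\big(1+\re(\zeta_jz_j)\big)
=1+2^{1-|S|}\re\prod_{j\in S}z_j .
\end{equation}
For finite $J\subset\N$ put $\nu_J(\lambda)=\prod_{j\ge1,\,j\notin J}w(\lambda_j)$.
Part (i) of the next lemma is close to the no-overlap theorem of Deng and Chen
\cite{DC}.

\begin{lem}\label{complete}
(i) The measure $\mu$ is spectral if and only if $\{e_\lambda\}_{\lambda\in\Lambda}$
is an orthonormal basis of $L^2(\Omega)$ for some $\Lambda\subset V_f$.

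(ii) For such a $\Lambda$, a finite nonempty set $J\subset\N$ and integers $G_j$
$(j\in J)$ not divisible by $q$, we have
\[
\sum_{\lambda\in\Lambda:\ \lambda_j\in\frac1q\Z\text{ for all }j\in J}
\nu_J(\lambda)\cos\Big(2\pi\sum_{j\in J}G_j\lambda_j\Big)=0,
\]
and the series converges absolutely.
\end{lem}

\begin{proof}
(i) Sufficiency is clear. Let $\Lambda\subset V_f$ come from a spectrum. It is
countable, so some $t\in V_f$ meets no member of $\Lambda$ at any $j\ge1$.
Parseval's identity gives $\sum_\lambda\prod_jw(\lambda_j-t_j)=1$. By Lemma
\ref{replace} the same holds for every $t'$ that differs from $t$ in finitely many
places. Thus all these $e_{t'}$ lie in the closed span of the $e_\lambda$. They
span the products of $e_t$ with functions of finitely many coordinates, and such
products are dense in $L^2(\Omega)$.

(ii) Apply Parseval's identity to $e_t$, where $t$ is supported on $J$ and meets no
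member of $\Lambda$ in $J$. Lemma \ref{replace} then gives
$\sum_\lambda\nu_J(\lambda)\prod_{j\in J}u_j(\lambda_j)=1$ for arbitrary weights
$u_j$. First take $u_j=1/q$. Then take
\[
u_j(x)=\tfrac1q\big(1+1_{\frac1q\Z}(x)\re(\zeta_je(G_jx))\big),
\]
which is a weight because $q\nmid G_j$, and average by \eqref{avg}. Subtracting the
two identities proves (ii).
\end{proof}

We turn to recurrences. Schmidt \cite{S} proved that, for nondegenerate $g$, the
number of zeros of a nonzero element of $V_g(\C)$ is bounded in terms of $\deg g$.

\begin{lem}\label{cramer}
Let $g\in\Q[x]$ be nondegenerate of degree $m\ge1$. There are constants $K\ge2$ and
$C$ with the following property. Any $K$ distinct integers include a set $S$ of $m$
integers such that $t\mapsto(t_i)_{i\in S}$ is bijective from $V_g(\C)$ to $\C^S$.
If $S\cup\{j\}$ lies in an interval of length $\Delta\ge1$, then
$bt_j=\sum_{i\in S}b_it_i$ on $V_g(\C)$, with integers $b\ne0$ and $b_i$ of
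absolute value at most $e^{C\Delta}$.
\end{lem}

\begin{proof}
By Schmidt's theorem any $K$ of the forms $t\mapsto t_i$ span the dual space, for a
suitable $K$. Express the forms with $i\in S\cup\{j\}$ through $m$ consecutive
terms starting in the interval. The coefficients are rational, with numerators and
a common denominator at most $e^{C\Delta}$. Now apply Cramer's rule.
\end{proof}

\begin{lem}\label{growth}
Let $h\in\Q[x]$ have degree $m\ge1$, and suppose that no root of $h$ is an
algebraic integer. There is $c>0$ with the following property. If $0\ne z\in V_h$,
$b\ge a$, and $z_{a+i},z_{b+i}\in\Z$ for $0\le i<m$, then
$\max_{0\le i<m}|z_{b+i}|\ge ce^{c(b-a)}$.
\end{lem}

\begin{proof}
The sequence $z$ is rational. For some monic divisor $h_1\in\Q[x]$ of $h$, the
sequence $h_1(R)z$ is nonzero and is annihilated by an irreducible factor of $h$.
Let $\beta$ be a root of that factor. Then
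$(h_1(R)z)_j=\operatorname{Tr}(\gamma\beta^{-j})$ with $0\ne\gamma\in\Q(\beta)$.
The number $\gamma\beta^{-j}$ is a linear form in $z_j,\dots,z_{j+m-1}$ over
$\Q(\beta)$, and only finitely many forms occur. So $C\gamma\beta^{-a}$ and
$C\gamma\beta^{-b}$ are algebraic integers for a fixed integer $C$.

There is a prime ideal $\mathfrak p$ at which $\beta$ has negative order. Then
$\mathfrak p^{b-a}$ divides $C\gamma\beta^{-b}$, whose norm is therefore at least
$2^{b-a}$ in absolute value. One of its conjugates has modulus at least
$2^{(b-a)/m}$, and this conjugate is a linear form in $z_b,\dots,z_{b+m-1}$ with
bounded coefficients.
\end{proof}

Finally we recall a theorem of Evertse \cite[Theorem 1]{E}. Let $E$ be a number
field with normalized absolute values $\|\cdot\|_{\mathfrak v}$ and absolute height
$H$. Let $\Sigma$ be a finite set of places containing the infinite ones, and let
$0\le\delta<1$. Then only finitely many points $X=(x_0:\dots:x_k)$ of
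$\mathbb P^k(E)$ have $\Sigma$-integral coordinates with $\sum x_i=0$, no vanishing
proper subsum, and
$\prod_i\prod_{\mathfrak v\in\Sigma}\|x_i\|_{\mathfrak v}\le H(X)^\delta$. From now
on \emph{height} means $\log H$. We use the following standard consequence.

\begin{lem}\label{sunit}
Let $\beta_1,\dots,\beta_m\in E^*$, and suppose that no $\beta_i/\beta_k$ with
$i\ne k$ is a root of unity. There is $\eps_0>0$ such that for all large integers
$u$ the following holds. If $a_i\in E$ have height at most $\eps_0u$ and
$\sum a_i\beta_i^u=0$, then every $a_i$ is zero.
\end{lem}

\begin{proof}
Choose $\Sigma$ so that the $\beta_i$ are $\Sigma$-units. If some $a_i\ne0$, take a
minimal vanishing subsum of nonzero terms and clear the denominators of the $a_i$.
The double product in Evertse's theorem is at most $e^{C\eps_0u}$, while
$H(X)\ge e^{(c-2\eps_0)u}$ by Kronecker's theorem. For small $\eps_0$ Evertse's
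theorem applies with $\delta=1/2$, and it bounds $u$.
\end{proof}

\section{Main results}

We begin with the sufficiency in Theorem \ref{thmA}, which reduces to the integer
case.

\begin{thm}\label{suffA}
If a monic $g\in\Z[x]$ divides $f$ and $q\mid g(0)$, then $\mu$ is spectral.
\end{thm}

\begin{proof}
The companion matrix of $g$ is expanding and has an integer vector with minimal
polynomial $g$. By (B) the corresponding measure is spectral. Lemma
\ref{complete}(i) gives $\Lambda\subset V_g$ for which $\{e_\lambda\}$ is an
orthonormal basis of $L^2(\Omega)$. Since $V_g\subset V_f$, the same lemma shows
that $\mu$ is spectral.
\end{proof}

For the necessity, let $f_0$ be the monic divisor of $f$ in $\Q[x]$ of largest
degree. Write $f_0=gh$, where $g\in\Z[x]$ is monic and no root of $h$ is an
algebraic integer. Either factor may be $1$. Until Theorem \ref{necA} we assume that
\[
q\nmid g(0).
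\]
Let $P$ be the projection of $V_{f_0}=V_g\oplus V_h$ onto $V_h$.

For $d\ge1$ put $\hat g(x)=\prod(x-\beta^d)$, the product being over the roots of
$g$ with multiplicity. Let $\hat h\in\Z[x]$ be a nonzero constant multiple of the
same product for $h$. Fix $d$ such that $\hat g\hat h$ is nondegenerate. The
polynomials $\hat g$ and $\hat h$ are coprime, so there are a positive multiple $Q$
of $q$ and $\pi_0\in\hat g\Z[x]$ with $Q-\pi_0\in\hat h\Z[x]$. Since
$g(x)\mid\hat g(x^d)$ and $h(x)\mid\hat h(x^d)$, we have
\[
QP=\pi_0(R^d)\quad\text{on }V_{f_0}.
\]
The hypothesis $q\nmid g(0)$ enters only through the next lemma.

\begin{lem}\label{relation}
There are $N\ge2dr$ and $G=\sum_{i=0}^{N-1}G_ix^i\in g\Z[x]$ such that
$q\nmid G_i$ for $0\le i<N$ and the following holds. For all integers $a,\rho$, the
linear form
\[
\theta_{a,\rho}(t)=\sum_{a-N<j\le a,\ j\equiv\rho\ (d)}G_{a-j}\,(Pt)_j
\qquad(t\in V_{f_0})
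\]
is an integer combination, with coefficients bounded independently of $a$, of the
terms $t_j$ with $j\equiv\rho\pmod d$ and $a-N<j\le a+N$.
\end{lem}

\begin{proof}
The ring $\mathcal R=\Z[x]/(\hat g(x^d),Q)$ is finite. So $x^k$ is idempotent in
$\mathcal R$ for some multiple $k$ of $d$ with $k\ge2dr+d\deg\pi_0$. As
$q\nmid g(0)$, we can choose the coefficients of $H_0\in\Z[x]$ one after another so
that
\[
gH_0=G^0+x^kH_1,\qquad\deg G^0<k,
\]
and none of the $k$ coefficients of $G^0$ is divisible by $q$. Put $N=Qk$ and
$G^1=G^0(1+x^k+\dots+x^{(Q-1)k})$. In $\mathcal R$ we have $x^kG^1=Qx^kG^0=0$. In
the quotient $\Z[x]/(g,Q)$ of $\mathcal R$ we have $G^0=-x^kH_1$, whence
$G^1=x^kG^1=0$. So the remainder of $G^1$ on division by $g$ lies in $Q\Z[x]$.
Subtract it from $G^1$ to get $G$. Then $g\mid G$, no $G_i$ is divisible by $q$, and
$x^kG=0$ in $\mathcal R$.

Let $G^{(i)}$ consist of the terms of $G$ with exponent $\equiv i\pmod d$. Division
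by the monic polynomial $\hat g(x^d)$ respects exponents modulo $d$. Hence
$x^kG^{(i)}=A_i\,\hat g(x^d)+QB_i$, where $A_i,B_i\in\Z[x]$ involve only exponents
$\equiv i$ and $\deg B_i<dr$. Since $\hat g(R^d)P=\hat g(R^d)$, we get
\[
G^{(i)}(R)P=R^{-k}\big(A_i(R)\hat g(R^d)+B_i(R)\pi_0(R^d)\big).
\]
The right side is an integer combination of powers of $R$ whose exponents are
$\equiv i$ and lie in $[-k,N-1]$. Evaluate at the index $a$, with $i\equiv a-\rho$.
\end{proof}

Since $G(R)$ annihilates $V_g$,
\begin{equation}\label{rel}
\sum_{a-N<j\le a}G_{a-j}t_j=\sum_{\rho=1}^d\theta_{a,\rho}(t)
\qquad(t\in V_{f_0}).
\end{equation}

Let $A$ be the group of all $t\in V_f$ with $t_1,\dots,t_N\in\frac1q\Z$. We claim
that $A\subset V_{f_0}(\Q)$. Indeed, let $t\in A$ and let $\iota$ be a field
automorphism of $\C$. The sequence $t^\iota-t$ is annihilated by $ff^\iota$ and has
$2r$ consecutive zeros, so it vanishes. Thus $t$ is rational. Its minimal
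annihilating polynomial is then a rational divisor of $f$, and so divides $f_0$.

For $t\in A$ with $Pt\ne0$, let $\tau(t)$ be the largest $j$ with $|(Pt)_j|\ge1$.
For $\eps,T>0$ put
\begin{gather*}
A_T=\{t\in A:\ Pt\ne0,\ T\le\tau(t)<(1+\eps)T\},\\
I=\N\cap[(1-\eps)T,(1+\eps)T],\qquad I_\rho=I\cap(\rho+d\Z)\quad(1\le\rho\le d).
\end{gather*}

\begin{lem}\label{arith}
There are positive constants $c_0$ and $K$ such that the following hold for every
small fixed $\eps>0$ and all large $m$ and $T$.

(i) If $t\in A$, $Pt\ne0$ and $t_{m+1},\dots,t_{m+N}\in\frac1q\Z$, then
$\tau(t)\ge(1+c_0)m$.

(ii) If $t\in A_T$, then $\sum_{j\in I}s(t_j)\ge c_0\log T$.

(iii) If $t,t'\in A_T$ meet at $K$ indices of $I_\rho$, then $Pt$ and $Pt'$ agree on
$\rho+d\Z$.
\end{lem}

\begin{proof}
We may assume $h\ne1$. Write $|y|_j=\max_{0\le i<r}|y_{j+i}|$. For $y=Pt\ne0$ and
$\tau=\tau(t)$, the recurrence gives $1\le|y|_\tau\le C$. The roots of $h$ lie
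outside the unit circle, so
\begin{equation}\label{size}
c\le|y|_{\tau-a}\le Ce^{Ca}\qquad(a\ge0).
\end{equation}

(i) The projection $P$ acts on $\deg f_0$ consecutive terms by a fixed rational
matrix. So a fixed integer multiple of $y$ has $\deg h$ consecutive integer terms
starting at $1$, and also starting at $m+1$. Lemma \ref{growth} gives
$|y|_{m+1}\ge ce^{cm}$. For large $m$ this forces $\tau>m$, and then \eqref{size}
gives (i).

(ii) Let $\eta>0$ be a small constant. Suppose that $\|t_j\|<\eta$ on
$[\tau-b,\tau-a]$, where $a\ge1$ and $b\ge a+4r$ are integers. Let $k_j$ be the
integer nearest to $t_j$. On $[\tau-b+r,\tau-a]$ the integer sequence $z=g(R)k$
differs from $g(R)t=g(R)y$ by at most $C\eta$. Let $h_*\in\Z[x]$ be a fixed nonzero
constant multiple of $h$. The terms of $h_*(R)z$ are integers of size at most
$C\eta$, so they vanish wherever they are defined. Thus $z$ extends to an element of
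$V_h$.

The map $g(R)$ is invertible on $V_h$. By \eqref{size}, if $\eta$ is small then
$0<|z|_{\tau-a-r}\le Ce^{Ca}$. Lemma \ref{growth} gives
$ce^{c(b-a-2r)}\le Ce^{Ca}$, so $b<C_1a$ for a constant integer $C_1>4r$. Hence
every interval $[\tau-C_1a,\tau-a]$ contains an index $j$ with $\|t_j\|\ge\eta$. For
large $T$, the window $I$ contains at least $c\log T$ disjoint intervals of this
form. This proves (ii), after decreasing $c_0$.

(iii) The sequence $z_u=(t-t')_{\rho+du}$ lies in $V_{\hat g\hat h}$, and
$z_0,\dots,z_{r-1}\in\frac1q\Z$. Let $K$ be the constant of Lemma \ref{cramer} for
$\hat g\hat h$, and put $U=\lceil(1+\eps)T/d\rceil$. That lemma gives a positive
integer $b\le e^{C\eps T}$ such that $bz_u\in\Z$ for $0\le u<r$ and for
$U\le u<U+r$. Here $C$ does not depend on $\eps$.

The corresponding subsequence of $P(t-t')$ is $y'=Q^{-1}\pi_0(R)z\in V_{\hat h}$. A
fixed integer multiple of $by'$ is integral on the same two ranges, and $|y'_u|<2$
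for $u\ge U$. If $y'\ne0$, Lemma \ref{growth} for $\hat h$ gives
$ce^{cT/d}\le Ce^{C\eps T}$. This is false for small $\eps$ and large $T$.
\end{proof}

Fix such an $\eps$, small enough that also $(1-\eps)(1+c_0)>1$.

\begin{lem}\label{decay}
There are constants $C,\gamma>0$ such that, for all large $T$, every orthogonal
family $\Lambda\subset A_T$ and every set $J\subset\N\setminus I$ with $2N$ elements,
\[
\sum_{\lambda\in\Lambda}\nu_J(\lambda)\le CT^{-\gamma}.
\]
\end{lem}

\begin{proof}
Let the label $y_\rho(\lambda)$ be the restriction of $P\lambda$ to $\rho+d\Z$. By
Lemma \ref{arith}(iii), Proposition \ref{bessel} applies. We shall construct random
weights that exceed $w$ on average at every $\lambda\in\Lambda$.

A \emph{block} is a set $\Z\cap(a-N,a]$ with $N\mid a$. For $j$ in this block write
$G(j)=G_{a-j}$. A \emph{segment} is a union of $d$ consecutive blocks. Fix a segment
$B\subset I$, and let $B_k$ be the union of its first $k$ blocks. A nonempty set
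$S\subset B$ is \emph{admissible} if $S\subset B_k$, where $k$ is the number of
residue classes modulo $d$ that $S$ intersects. For such $S$ and $k$, let
$\theta^S_\rho$ be the sum of the forms $\theta_{a,\rho}$ over the blocks of $B_k$.
Then $\theta_\rho^S(\lambda)$ depends on $\lambda$ only through $y_\rho(\lambda)$.
Put
\[
\Theta_S(\lambda)=\sum_{j\in S}G(j)\lambda_j
-\sum_{\rho:\,S\cap I_\rho\ne\emptyset}\theta^S_\rho(\lambda).
\]
By \eqref{rel},
\[
\Theta_S(\lambda)=-\sum_{j\in B_k\setminus S}G(j)\lambda_j
+\sum_{\rho:\,S\cap I_\rho=\emptyset}\theta^S_\rho(\lambda).
\]
By Lemma \ref{relation} this is an integer combination of terms $\lambda_j$, with
bounded coefficients. Each index $j$ that occurs lies either in $B_k\setminus S$, or
in $B_{k+1}$ and in a residue class missed by $S$. In both cases $j\notin S$ and
$S\cup\{j\}$ is admissible. Hence, for a constant $C_2\ge1$,
\[
\cos2\pi\Theta_S(\lambda)\ge1-C_2
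\sum_{j\notin S,\ S\cup\{j\}\text{ admissible}}s(\lambda_j).
\]

Let $\delta_k=\delta_1(2C_2dN)^{k-1}$, where $\delta_1>0$ is a constant so small
that $\sum_S2^{|S|-1}\delta_{|S|}\le1$. Here and below $S$ runs over the admissible
sets. Write $s_S(\lambda)=\prod_{j\in S}s(\lambda_j)$ and
\[
\Psi_B(\lambda)=\sum_S\delta_{|S|}\,s_S(\lambda)\cos2\pi\Theta_S(\lambda).
\]
An admissible set has the form $S\cup\{j\}$ with $j\notin S$ in at most $dN$ ways,
and the singletons in $B_1$ are admissible. Therefore
\begin{equation}\label{gain}
\Psi_B(\lambda)\ge\frac12\sum_S\delta_{|S|}s_S(\lambda)
\ge\frac{\delta_1}2\sum_{j\in B_1}s(\lambda_j).
\end{equation}

Now select the admissible set $S$ with probability $2^{|S|-1}\delta_{|S|}$, and no
set with the remaining probability. Given $S$, choose $(\zeta_j)_{j\in S}$ as in
\eqref{avg}. For $j\in S\cap I_\rho$, put $\varphi_j=\theta_\rho^S(\lambda)$ if $j$
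is the least element of $S\cap I_\rho$, and $\varphi_j=0$ otherwise. Define
\[
u_{j,\lambda}(x)=w(x)\Big(1+s(x)\re\big(\zeta_je(G(j)x-\varphi_j)\big)\Big)
\qquad(j\in S),
\]
and $u_{j,\lambda}=w$ for the other $j\in B$. The function $ws$ has period $1/q$ by
\eqref{ws}, and $q\nmid G(j)$. So these are weights, and they satisfy condition (b)
of Proposition \ref{bessel}. By \eqref{avg},
\[
\mathbb E\prod_{j\in B}u_{j,\lambda}(\lambda_j)
=\big(1+\Psi_B(\lambda)\big)\prod_{j\in B}w(\lambda_j).
\]

The segments contained in $I$ fall into $d$ families
$\mathcal F_1,\dots,\mathcal F_d$, each consisting of disjoint segments. Make the
random choice independently on the segments of one family. Use the weight $1/q$ on
$J$ and $w$ at all remaining indices. Averaging the inequality of Proposition
\ref{bessel} gives
\[
\sum_{\lambda\in\Lambda}\nu_J(\lambda)\big(1+8q^2\sigma(\lambda)\big)^{-dK}
\prod_{B\in\mathcal F_i}\big(1+\Psi_B(\lambda)\big)\le q^{2N}.
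\]
All but a bounded number of indices in $I$ lie in the first block of some segment
contained in $I$. By \eqref{gain}, for each $\lambda$ the product over $B$ is
therefore at least $ce^{c\sigma(\lambda)}$ for some $i$. Summing over $i$ and
absorbing the polynomial factor, we get
$\sum_\lambda\nu_J(\lambda)e^{c\sigma(\lambda)}\le C$. Finally
$\sigma(\lambda)\ge c_0\log T$ by Lemma \ref{arith}(ii).
\end{proof}

Together with Theorem \ref{suffA}, the next result proves Theorem \ref{thmA}.

\begin{thm}\label{necA}
If $q\nmid g(0)$, then $\mu$ is not spectral.
\end{thm}

\begin{proof}
Suppose that $\mu$ is spectral, and take $\Lambda$ as in Lemma \ref{complete}(i).
After a translation we may assume $0\in\Lambda$. For large $m$ put
$J=\{1,\dots,N\}\cup\{m+1,\dots,m+N\}$. Let $\Lambda'$ consist of the
$\lambda\in\Lambda$ with $\lambda_j\in\frac1q\Z$ for all $j\in J$. Then
$\Lambda'\subset A$, and Lemma \ref{complete}(ii) gives
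\[
\sum_{\lambda\in\Lambda'}\nu_J(\lambda)
\cos2\pi\big((G(R)\lambda)_N+(G(R)\lambda)_{m+N}\big)=0.
\]
If $P\lambda=0$, the cosine equals $1$. This applies to $\lambda=0$, for which
$\nu_J(\lambda)=1$. Hence
\[
\sum_{\lambda\in\Lambda',\ P\lambda\ne0}\nu_J(\lambda)\ge1 .
\]
By Lemma \ref{arith}(i), each $\lambda$ in this sum belongs to some $A_{T_k}$, where
$T_k=(1+c_0)(1+\eps)^km$ and $k\ge0$. For large $m$ the corresponding windows $I$
are disjoint from $J$. Lemma \ref{decay} gives
$1\le C\sum_{k\ge0}T_k^{-\gamma}\le Cm^{-\gamma}$, which is false for large $m$.
\end{proof}

\begin{exam}
Let $M=\left[\begin{smallmatrix}0&-6\\1&-1\end{smallmatrix}\right]$, $v=(1,0)^t$ and
$q=4$. Then $f=x^2+x+6$, so $\mu$ has infinitely many orthogonal exponentials but is
not spectral.
\end{exam}

\begin{exam}
Let $M$ be multiplication by $\beta\in\C\setminus\R$ on $\C=\R^2$, with $|\beta|>1$.
Then $\mu$ is spectral if and only if $2\re\beta\in\Z$ and $|\beta|^2\in q\Z$. On
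the other hand, $M=\operatorname{diag}(4,b)$, $v=(1,1)^t$ and $q=2$ give a spectral
measure for every real $b$ with $|b|>1$.
\end{exam}

We now turn to Theorem \ref{thmB}, and the letters $d,g,I,J,N$ take new meanings.
Let $M$, $v$, $d$ and $F$ be as in that theorem. The roots of $F$ are the $d$th
powers of the roots of $f$, so $F(0)$ and $\det M_1$ have the same prime divisors.
For $t\in V_f$ and $1\le\rho\le d$, the subsequence $(t_{\rho+d(u-1)})_u$ lies in
$V_F$, and every element of $V_F$ arises in this way. Colour each pair in an
orthogonal family by the residue modulo $d$ of a separating index. Ramsey's theorem
shows that $V_f$ contains an infinite orthogonal family if and only if $V_F$ does.
In view of (A), Theorem \ref{thmB} follows from the next two results.

\begin{thm}\label{suffB}
If $\gcd(q,F(0))=1$ and $F$ has a balanced divisor $g$, then $V_g$ contains an
infinite orthogonal family.
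\end{thm}

\begin{proof}
Since $|g(0)|>1$, we have $\deg g\ge2$. Fix a prime $p\mid q$, and let $\Sigma$
consist of $p$ and the primes dividing $g(0)$. For $\ell\in\Sigma$ write
$V_g(\Q_\ell)=V'_\ell\oplus V''_\ell$, where $V'_\ell$ corresponds to the roots of
least $\ell$-adic absolute value. Then $\dim V'_\ell\ge2$. For $\ell=p$ this holds
because all the roots are units.

Some power of $R^{-1}$, multiplied by a power of $\ell$, has only unit eigenvalues
on $V'_\ell$. A further power is then as close to the identity as we wish. So there
are integers $N\ge1$ and $b_\ell\ge0$, with $b_p=0$, such that
$\ell^{b_\ell}R^{-N}=\exp X_\ell$ on $V'_\ell$, where $X_\ell$ is small and commutes
with $R$. For $t\in V_g(\Q_\ell)$ with component $t'\in V'_\ell$, define the power
series
\[
\phi_t(u)=(\exp(uX_\ell)t')_0\qquad(u\in\Z_\ell).
\]
As $u\to+\infty$ through the integers,
\begin{equation}\label{interp}
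\ell^{b_\ell u}t_{Nu}-\phi_t(u)\to0\quad\text{in }\Q_\ell,
\end{equation}
and the difference is zero if $t\in V'_\ell$.

There is $\psi_\ell\in V'_\ell$ such that $\phi_{\psi_\ell}$ has a simple zero at
$0$. Otherwise the form $t\mapsto(X_\ell t)_0$ would be a multiple of $t\mapsto t_0$
on $V'_\ell$. Since $X_\ell$ commutes with $R$, it would be scalar. Then $R^N$ would
be scalar on $V'_\ell$, which is impossible because $\dim V'_\ell\ge2$ and $g$ is
nondegenerate.

Put $\Gamma=\Z[1/\ell:\ell\in\Sigma]$, $a_p=1/p$, and $a_\ell=0$ for $\ell\ne p$.
Given $\lambda^1,\dots,\lambda^{k-1}\in V_g(\Gamma)$, we construct
$\lambda^k\in V_g(\Gamma)$ separated from all of them. If $b$ is large and
$\ell^bx_\ell$ is close to $\psi_\ell$, then
$\ell^b(\phi_{x_\ell-\lambda^i}-a_\ell)$ is close to $\phi_{\psi_\ell}$, uniformly in
the coefficients. By Hensel's lemma there is therefore a nonempty open set
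$U\subset\prod_{\ell\in\Sigma}V_g(\Q_\ell)$ such that, for $(x_\ell)\in U$, $i<k$
and $\ell\in\Sigma$, the series $\phi_{x_\ell-\lambda^i}$ takes the value $a_\ell$
on $\Z_\ell$.

Let $O_i$ be the set of $(x_\ell)\in U$ for which some $j\ge1$ satisfies
$(x_\ell-\lambda^i)_j\in a_\ell+\Z_\ell$ for all $\ell\in\Sigma$. This set is open,
and we claim that it is dense in $U$. Given $(x_\ell)\in U$, choose
$u_\ell\in\Z_\ell$ with $\phi_{x_\ell-\lambda^i}(u_\ell)=a_\ell$, and
$z_\ell\in V'_\ell$ with $\phi_{z_\ell}(u_\ell)=1$. By the Chinese remainder theorem
there are integers $u\to+\infty$ converging to $u_\ell$ in every $\Z_\ell$. Along
them, \eqref{interp} gives
\[
\frac{(x_\ell-\lambda^i)_{Nu}-a_\ell}{(z_\ell)_{Nu}}\to0 .
\]
Subtracting this multiple of $z_\ell$ from each $x_\ell$ yields points of $O_i$ that
converge to $(x_\ell)$. This proves the claim.

Thus $\bigcap_{i<k}O_i$ is open and nonempty. Any $\deg g$ elements of $\Gamma$ are
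consecutive terms of a sequence in $V_g(\Gamma)$, and $\Gamma$ is dense in
$\prod_{\ell\in\Sigma}\Q_\ell$. So the intersection contains some
$\lambda^k\in V_g(\Gamma)$. For each $i<k$ there is $j\ge1$ such that
$(\lambda^k-\lambda^i)_j-1/p$ lies in $\Gamma$ and in every $\Z_\ell$,
$\ell\in\Sigma$. It is then an integer, so $\lambda^k$ and $\lambda^i$ are separated
at $j$.
\end{proof}

\begin{thm}\label{necB}
If $\gcd(q,F(0))=1$ and $V_F$ contains an infinite orthogonal family, then $F$ has a
balanced divisor.
\end{thm}

\begin{proof}
Applying a $\Q$-linear projection $\R\to\Q$ to every term, we may take the family in
$V_F(\Q)$. Let $g\in\Z[x]$ be a monic divisor of $F$ of least degree $m$ such that
$V_g(\Q)$ contains an infinite orthogonal family $\lambda^1,\lambda^2,\dots$. Suppose
that $g$ is not balanced. Then there are a prime $\ell\mid g(0)$ and a simple root
$\alpha$ with $|\alpha|_\ell<1$ and $|\alpha|_\ell<|\beta|_\ell$ for all other roots
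$\beta$. Note that $\ell\nmid q$.

Let $E$ be the splitting field of $g$. For $t\in V_g(E)$, let $\chi(t)$ be the
coefficient of $\alpha^{-j}$ when $t_j$ is written as an exponential polynomial. A
rational $t$ with $\chi(t)=0$ is annihilated by the quotient of $g$ by the minimal
polynomial of $\alpha$. By the minimality of $m$, the numbers
$\chi_i=\chi(\lambda^i)$ take each value only finitely often. So we may assume that
they are distinct.

Let $\mathcal O$ be the ring of rationals with denominator prime to $q$. Then
$\mathcal O\cap\frac1q\Z=\Z$, and $g(0)$ is a unit of $\mathcal O$. Hence every form
$L_j:t\mapsto t_j$ is an $\mathcal O$-combination of $L_1,\dots,L_m$. Since
$\mathcal O$ is Noetherian,
\begin{equation}\label{noeth}
\text{any set of forms }L_j\text{ is spanned over }\mathcal O
\text{ by finitely many of its members.}
\end{equation}

For $i<k$, choose an index $j(i,k)\ge1$ at which $\lambda^i$ and $\lambda^k$ are
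separated. By a diagonal argument we let $k\to\infty$ in an infinite set $\mathcal K$
along which each sequence $j(i,k)$ and $j(i,k)-j(i',k)$ is eventually constant or
tends to $\pm\infty$. When $j(i,k)$ is eventually constant, we also arrange that
$\lambda^k_{j(i,k)}$ is eventually constant modulo $1$. By Ramsey's theorem there is
an infinite set $\mathcal I\subset\mathcal K$ on which one of three cases holds.

\smallskip
\emph{Case 1: every $j(i,k)$, $i\in\mathcal I$, is eventually constant.} Choose a
rapidly increasing sequence $i_1,i_2,\dots$ in $\mathcal I$, with eventual values
$j_1,j_2,\dots$. The sequence $\lambda^{i_{s+1}}-\lambda^{i_s}$ is integral at
$j_1,\dots,j_{s-1}$, and its value at $j_s$ lies in $\frac1q\Z\setminus\Z$. So
$L_{j_s}$ is never an $\mathcal O$-combination of the earlier forms. This contradicts
\eqref{noeth}.

\smallskip
\emph{Case 2: for each $i\in\mathcal I$ we have $j(i,k)=J_k+m_i$ for large $k$, where
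$J_k\to\infty$.} By \eqref{noeth} there is a finite set
$\mathcal I_0\subset\mathcal I$ such that each $i\in\mathcal I$ satisfies a relation
$bL_{m_i}=\sum_{s\in\mathcal I_0}b_sL_{m_s}$, with integer coefficients and
$\gcd(b,q)=1$. Shift it by $J_k$ and apply it to $\lambda^k$. This gives
\[
b\lambda^i_{J_k+m_i}-\sum_sb_s\lambda^s_{J_k+m_s}\in\tfrac1q\Z .
\]
The left side tends to $0$, so it vanishes for large $k$. By Schmidt's theorem,
$bR^{-m_i}\lambda^i=\sum_sb_sR^{-m_s}\lambda^s$. It follows that all terms of all
$\lambda^i$, $i\in\mathcal I$, lie in $b_*^{-1}\mathcal O$ for a single integer
$b_*$. The group $b_*^{-1}\mathcal O/\mathcal O$ is finite. So two of these sequences
are congruent modulo $\mathcal O$ at $1,\dots,m$, and hence everywhere. They are not
separated, a contradiction.

\smallskip
\emph{Case 3: all $j(i,k)$ and all $|j(i,k)-j(i',k)|$ tend to infinity, for distinct
$i,i'\in\mathcal I$.} Let $\eps>0$ be small in terms of $g$, and let the integer $I$
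be large in terms of $g$ and $\eps$. Take $I$ members of $\mathcal I$, and renumber
them so that $j_i=j(i,k)$ satisfy $j_1<\dots<j_I$ for large $k$. Below, $k$ is large,
$C$ depends only on $g$, and $O(\cdot)$ may depend on $\lambda^1,\dots,\lambda^I$.

There is $\varrho\in[|\alpha|_\ell,1)$ such that, for $t\in V_g(\Q)$ and $j\ge a$,
\begin{equation}\label{dom}
|\alpha^jt_j-\chi(t)|_\ell\le C\varrho^{j-a}\max_{a\le i<a+m}|\alpha^it_i|_\ell .
\end{equation}
Put $x_j=\alpha^j\lambda^k_j$. Since $|\lambda^k_{j_i}-\lambda^i_{j_i}|_\ell\le1$,
applying \eqref{dom} to $\lambda^i$ gives
\begin{equation}\label{near}
|x_{j_i}-\chi_i|_\ell=O(\varrho^{j_i}).
\end{equation}

Let $K$ be the constant of Lemma \ref{cramer} for $g$. We claim that, for a constant
$C_0$ depending only on $g$,
\begin{equation}\label{cluster}
j_{I-1}-j_{i+K-1}\le C_0(j_{i+K-1}-j_i)\qquad(1\le i\le I-K).
\end{equation}
Put $a=j_{i+K-1}$ and $\Delta=a-j_i$, so that $\Delta\to\infty$. Lemma \ref{cramer}
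and \eqref{near} give $|x_j|_\ell\le e^{C\Delta}$ for $a\le j<a+m$. By \eqref{dom},
$|x_j-\chi(\lambda^k)|_\ell\le e^{-\Delta}$ whenever $j-a>C_0\Delta$, if $C_0$ is
large enough. If \eqref{cluster} failed for arbitrarily large $k$, this would apply
to both $j_{I-1}$ and $j_I$. Then \eqref{near} would give $\chi_{I-1}=\chi_I$. This
proves the claim.

We now use \eqref{cluster} twice. With $i=1$, it places $j_K,\dots,j_{I-1}$ in
$[j_K,(1+C_0)j_K]$. By the pigeonhole principle some run $j_s,j_{s+1},\dots,j_{s'}$
of them lies in an interval of length $\eps j_K$, where $s'-s$ is as large as we wish
if $I$ is large. Put $\Delta=j_{s+K}-j_{s+1}$. With $i=s+1$, \eqref{cluster} places
$j_{s+K},\dots,j_{s'}$ in an interval of length $C_0\Delta$. So $K$ of these lie in
an interval of length $\eps\Delta$. From them choose $m$ numbers $j_i$, $i\in S$, as
in Lemma \ref{cramer}, and let $J$ be the largest. Define $z\in V_g(E)$ by
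\[
z_{j_i-J}=\chi_i\alpha^{J-j_i}\qquad(i\in S).
\]
By Lemma \ref{cramer}, $z_0,\dots,z_{m-1}$ have height at most $C\eps\Delta+O(1)$.
The same then holds for the coefficients in the expansion
$z_j=\chi(z)\alpha^{-j}+\sum_{\beta\ne\alpha}P_\beta(j)\beta^{-j}$.

Let $i\in\{s,s+1\}$ and $u=J-j_i$, so that $u\ge\Delta$. Lemma \ref{cramer} gives
$L_{j_i}=\sum_{i'\in S}r_{i'}L_{j_{i'}}$, with rationals $r_{i'}$ of height at most
$C\eps j_K$. Consider
\[
\delta=\chi_i-\alpha^{-u}z_{-u}
=\chi_i-\sum_{i'\in S}r_{i'}\alpha^{j_i-j_{i'}}\chi_{i'} .
\]
Its height is at most $C\eps j_K+O(1)$. The last expression vanishes when $\chi_i$
and the $\chi_{i'}$ are replaced by $x_{j_i}$ and the $x_{j_{i'}}$. So \eqref{near}
gives $|\delta|_\ell=O(e^{C\eps j_K}\varrho^{j_K})$. For small $\eps$, Liouville's
inequality forces $\delta=0$. That is,
\[
(\chi(z)-\chi_i)\alpha^u+\sum_{\beta\ne\alpha}P_\beta(-u)\beta^u=0 .
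\]
The coefficients here have height at most $C\eps u+O(\log u)$, and $u\to\infty$. For
small $\eps$, Lemma \ref{sunit} gives $\chi(z)=\chi_i$. This holds for both $i=s$ and
$i=s+1$, although the $\chi_i$ are distinct.

\smallskip
All three cases are impossible, so $g$ is balanced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $\beta,\beta'$ be the eigenvalues of $M$, and put
\[
\kappa=(\operatorname{tr}M)^2/\det M=2+\beta/\beta'+\beta'/\beta .
\]
A linear divisor of $F$ is never balanced, since its constant term has a prime
factor. The quotient $\beta/\beta'$ is a root of unity other than $1$ exactly when
$\kappa\in\{0,1,2,3\}$. In that case a power of $M$ is scalar, and we may take $F$
linear. Otherwise take $d=1$, so that $F=f$. Then $F$ is balanced if and only if
$|\beta/\beta'|_\ell=1$ for every prime $\ell$, that is, if and only if
$\kappa\in\Z$. Now apply Theorem \ref{thmB}.
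\end{proof}

\begin{exam}
Let $q=2$. For $M=\left[\begin{smallmatrix}0&9\\1&-3\end{smallmatrix}\right]$ and
$v=(1,0)^t$ we have $\kappa=-1$. So $\mu$ has infinitely many orthogonal
exponentials, although $\det M$ is odd and the eigenvalues are simple. For
$M=\operatorname{diag}(3,5)$ and $v=(1,1)^t$ we have $\kappa=64/15$, and every
orthogonal set of exponentials is finite.
\end{exam}

\end{document}
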